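\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Top}{\mathsf{Top}_k}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Small Footprints Suffice:\\
Stochastic Load Balancing and Routing\\ with No Dependence on the Number of Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to commit random requests to resources so that the expected maximum load is small. If every request occupies a single resource, the best non-adaptive assignment can be approximated within a constant. If requests occupy overlapping sets of resources, as in routing, the best general guarantee for $m$ resources has been $O(\log m/\log\log m)$. We give an $O(\log\Delta/\log\log\Delta)$-approximation when each option occupies at most $\Delta$ resources. It allows arbitrary finite distributions and arbitrary correlation within a request, and it extends to the expected sum of the $k$ largest loads. The dependence on $\Delta$ is optimal under a standard complexity assumption, already for deterministic routing. Our main tool is a reduction from the stochastic problem to deterministic LP rounding. We apply it to vector scheduling, task selection, matroid bases and hop-bounded routing. Finally, we show that our LP tolerates the shortening of flow paths. This gives an $O(\log\log m/\log\log\log m)$-approximation for stochastic routing on unit-capacity expanders and hypercubes, with no restriction on the paths of the optimum.
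\end{abstract}

\section{Introduction}

A network operator who sets up virtual circuits must fix a path for each connection before seeing its traffic. The operator knows the distribution of each connection's demand and wants the busiest link to be lightly loaded in expectation. The network may be enormous while each path has only a few links. Had the demands been deterministic, the size of the network would not matter: paths of at most $\Delta$ links can be chosen within a factor $O(\log\Delta/\log\log\Delta)$ of the best such choice~\cite{LRS,HS}.

With random demands the size of the network does affect the objective, since among many links some link will be unlucky. A good solution must therefore control the tails of the loads, and the right tail probability varies from link to link. The known methods for doing this within a constant factor use the fact that different resources receive independent loads. That fact fails as soon as a request uses two resources. Gupta, Kumar, Nagarajan and Shen~\cite{GKNS2}, who treat several geometric cases, describe stochastic problems with shared resources as wide open.

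In this paper we show that the deterministic dependence on $\Delta$ is also the right answer for random demands. We make three contributions.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We reduce the minimization of the expected maximum load, over an arbitrary family of feasible solutions, to a deterministic rounding problem.
\item We derive $O(\log\Delta/\log\log\Delta)$-approximations for configuration balancing, task selection and hop-bounded routing, and an $O(\Delta)$-approximation for matroid bases.
\item We remove the hop bound in well-connected networks. On expanders this improves the known guarantee exponentially.
\end{enumerate}

\subsection{Related Work}

\textbf{One resource per request.} Kleinberg, Rabani and Tardos~\cite{KRT} used \emph{effective sizes} to give a constant approximation on identical machines. Gupta et al.~\cite{GKNS1} extended this to unrelated machines. Their LP constrains effective sizes at many scales, and the LP solution then determines a scale for each machine. We follow this plan. Molinaro~\cite{Mol} handled $\ell_p$ norms, and Ibrahimpur and Swamy~\cite{IS} handled the sum of the $k$ largest loads and studied other symmetric norms. In all of these works the machine loads are independent.

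\textbf{Several resources per request.} Gupta et al.~\cite{GKNS2} obtained ratios $O(\log\log m)$ and $O((\log\log m)^2)$ for selecting tasks in geometric set systems. Eberle, Gupta, Megow, Moseley and Zhou~\cite{EGMMZ} gave non-adaptive $O(\log m/\log\log m)$-approximations for general configuration balancing and for routing. Their guarantee holds even against adaptive policies. Against that benchmark it cannot be improved by non-adaptive solutions, even for $\Delta=1$~\cite{GKNS1}. Our benchmark, as in~\cite{KRT,GKNS1,GKNS2,Mol,IS}, is the best non-adaptive solution. For arbitrary overlapping sets of resources we know of no earlier guarantee that is independent of $m$, even for $\Delta=2$.

\textbf{Deterministic sparse programs.} Leighton, Rao and Srinivasan~\cite{LRS} used the Lov\'asz Local Lemma to round flows on short paths. Harris and Srinivasan~\cite{HS} gave general results for column-sparse assignment programs, including vector scheduling. Kolman and Scheideler~\cite{KS} introduced the flow number and the path-shortening construction that we adapt in \S\ref{sec:exp}.

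\textbf{Thresholds.} The expected maximum of independent variables is comparable to a threshold plus the expected total excess over it, for the best threshold. Hershkowitz, Ravi and Singla~\cite{HRS} use this to write LPs for two-stage problems, and Ibrahimpur and Swamy~\cite{IS} prove a version for the $k$ largest values. Lemma~\ref{lem:excess} is a version for random vectors.

\subsection{Model}

There are $m$ \emph{resources} and a set $E$ of \emph{items}. Item $e$ has a nonnegative random load vector $X_e=(X_{ie})_{i\in[m]}$, given by an explicit finite distribution with rational data. The vector is zero outside a fixed set $U_e\subseteq[m]$, its \emph{footprint}, and $|U_e|\le\Delta$. Different items are independent. The coordinates of one item may be arbitrarily correlated.

We are also given a nonempty family $\cF\subseteq 2^E$ of feasible sets, each of size at most $n$, and an integer $k\in[m]$. Write $\Top(v)$ for the sum of the $k$ largest coordinates of a vector $v\ge0$. We must choose $S\in\cF$, before any load is revealed, to minimize
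\[
\cost(S):=\E\,\Top\Big(\sum_{e\in S}X_e\Big).
\]
The case $k=1$ is the expected maximum load. We let $\OPT$ be the minimum cost, and $P\subseteq[0,1]^E$ the convex hull of the indicator vectors of $\cF$. The function $\Top$ is monotone, convex and subadditive, and
\begin{equation}\label{eq:top}
\Top(v)=\min_{\theta\ge0}\Big[k\theta+\sum_i(v_i-\theta)^+\Big],
\end{equation}
with the minimum attained at the $k$th largest coordinate.

Logarithms are in base 2. Since $\Delta$ is only an upper bound, we assume $\Delta\ge16$. We make the same assumption on $d$, $h$ and $F$ when they appear in approximation ratios below. Throughout,
\[
\sigma:=\lfloor\tfrac12\log\log\Delta\rfloor,\qquad R:=2^\sigma,\qquad
\alpha:=\frac{\log\Delta}{\sigma}.
\]
Thus $\sigma\ge1$, $2\le R\le\sqrt{\log\Delta}$, and $\alpha=\Theta(\log\Delta/\log\log\Delta)$. We write $x(A)=\sum_{e\in A}x_e$. An algorithm is \emph{efficient} if it runs in expected polynomial time and its output always meets the stated guarantee.

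\subsection{Technical Results and Intuition}

Our first result says that it is enough to solve a rounding problem in which no randomness appears.

\begin{defn}\label{def:round}
A \emph{$(\gamma,\kappa)$-rounding} for $\cF$ is an efficient algorithm of the following kind. It receives $x\in P$, costs $c\ge0$, and a list of subsets of $E$ called \emph{blocks}. Each block $A$ has $x(A)\le R+1$, and each item lies in at most $\Delta$ blocks. It returns $S\in\cF$, contained in the support of $x$, with $c(S)\le\kappa\,c\cdot x$ and $|S\cap A|\le\gamma$ for every block $A$.
\end{defn}

\begin{theorem}\label{thm:red}
Suppose that linear functions can be optimized over $P$ in polynomial time and that $\cF$ has a $(\gamma,\kappa)$-rounding. Then the stochastic problem has an efficient $O(\alpha+\gamma+\kappa)$-approximation.
\end{theorem}

\noindent\textbf{Intuition.} Mark each resource with probability $1/(2\Delta)$, and keep only the items that touch exactly one marked resource. The marked resources now have independent loads, and each keeps on average at least half of its effective load. So in a good solution the number of resources with a heavy tail is at most $O(\Delta)$ times what independence would allow. This factor enters the \emph{number} of such resources and not their loads. A union bound therefore pays for it only logarithmically.

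\begin{theorem}\label{thm:apps}
For every $k$, the following stochastic problems have efficient algorithms with the stated ratios.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}\hline
Problem & Ratio\\\hline
Configuration balancing & $O(\log\Delta/\log\log\Delta)$\\
Vector scheduling in $d$ dimensions, unrelated machines & $O(\log d/\log\log d)$\\
Task selection & $O(\log\Delta/\log\log\Delta)$\\
Matroid basis & $O(\Delta)$\\
Spanning tree with loads on the vertices & $O(1)$\\
Routing on paths of at most $h$ edges & $O(\log h/\log\log h)$\\\hline
\end{tabular}
\end{center}
\end{theorem}

The last ratio is optimal as a function of $h$. Deterministic congestion minimization in $N$-vertex directed graphs is hard to approximate within $\Omega(\log N/\log\log N)$ unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$~\cite{CGKT}, and it is a special case with $k=1$ and $h=N$.

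Our last result concerns routing with no hop bound. The \emph{flow number} $F$ of a graph, defined in \S\ref{sec:exp}, is $O(\log m)$ for bounded-degree expanders, hypercubes and butterflies~\cite{KS}.

\begin{theorem}\label{thm:exp}
Stochastic routing in a connected undirected graph with unit capacities and flow number $F$ has an efficient $O(\log F/\log\log F)$-approximation, measured against the best routing on paths of any length.
\end{theorem}

\noindent\textbf{Intuition.} Keep only the first and last $F$ edges of each optimal path. These stubs have small footprints, so they satisfy our LP. Reconnecting them by short random paths averages their loads, and our constraints survive averaging.

\medskip
We do not know whether the ratio in Theorem~\ref{thm:exp}, or the ratio for general matroids, is optimal.

\section{Reducing Stochastic Loads to Deterministic Rounding}\label{sec:red}

In this section we prove Theorem~\ref{thm:red}. We work at a scale where $\OPT$ is about $k$, and search for this scale at the end. Split each load at 1 by setting
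\[
Y_{ie}:=\min(X_{ie},1),\qquad c_e:=\E\,\Top\big((X_e-1)^+\big),
\]
where $(\cdot-1)^+$ acts on each coordinate. For a random variable $Y\in[0,1]$ and an integer $t\ge1$, the \emph{effective size} of $Y$ at level $t$ is
\[
\beta_t(Y):=\tfrac1t\log\E\,2^{tY}\in[0,1].
\]
To keep the LP rational, fix rationals $b^t_{ie}$ with $\beta_t(Y_{ie})\le b^t_{ie}\le\min\{1,\beta_t(Y_{ie})+1/n\}$, taking $b^t_{ie}=0$ for $i\notin U_e$. For $z\in\mathbb{R}_{\ge0}^E$ let
\[
\mu_i(z):=\sum_e z_e\,\E Y_{ie},\qquad B^t_i(z):=\sum_e z_e\,b^t_{ie}.
\]
Let $T:=\sigma+\lceil\log m\rceil$. We call $z$ \emph{light} if
\begin{align}
c\cdot z&\le k,\label{L1}\\
\sum_i(\mu_i(z)-1)^+&\le k,\label{L2}\\
\sum_i(B^t_i(z)-7)^+&\le 32\,\Delta k\,8^t\qquad\text{for } t=\sigma,\dots,T.\label{L3}
\end{align}
With one extra variable for each positive part, these are polynomially many linear constraints.

To show that cheap solutions are light we use two lemmas about independent variables. They are variants of estimates in~\cite{HRS,KRT,IS}, and are proved in Appendix~\ref{app}.

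\begin{lemma}\label{lem:excess}
If $V_1,\dots,V_r$ are independent nonnegative random vectors with $\E\,\Top(\sum_jV_j)\le k/3$, then $\sum_j\E\,\Top((V_j-1)^+)\le k$.
\end{lemma}

\begin{lemma}\label{lem:eff}
If $Y_1,\dots,Y_r\in[0,1]$ are independent with sum $W$, then for every integer $t\ge1$,
\[
\Big(\sum_j\beta_t(Y_j)-3\Big)^+\le 8^{t+1}\,\E(W-1)^+.
\]
\end{lemma}

The next lemma deals with the dependence between resources. It does not require $S$ to be feasible.

\begin{lemma}\label{lem:light}
If $|S|\le n$ and $\cost(S)\le k/3$, then the indicator vector $\one_S$ is light.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:excess}, applied to $(X_e)_{e\in S}$, gives \eqref{L1}. By Jensen's inequality, $\Top(\mu(\one_S))\le k/3$. Hence fewer than $k$ coordinates of $\mu(\one_S)$ exceed 1, and they sum to at most $k/3$. This gives \eqref{L2}.

For \eqref{L3}, fix $t$ and let $H_i:=\sum_{e\in S}\beta_t(Y_{ie})$. Mark each resource independently with probability $q:=1/(2\Delta)$. Let $S_i$ be the set of $e\in S$ for which the set of marked resources in $U_e$ is exactly $\{i\}$. Put
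\[
W_i:=\sum_{e\in S_i}Y_{ie},\qquad H'_i:=\sum_{e\in S_i}\beta_t(Y_{ie}).
\]

First fix the marking. Let $V_i$ be the vector with $W_i$ in coordinate $i$ and zeros elsewhere. The sets $S_i$ are disjoint, so the $V_i$ are independent. Also $\sum_iV_i\le\sum_{e\in S}X_e$. Lemma~\ref{lem:excess} gives $\sum_i\E(W_i-1)^+\le k$, and then Lemma~\ref{lem:eff} gives
\begin{equation}\label{eq:marked}
\sum_i(H'_i-3)^+\le 8^{t+1}k.
\end{equation}

Now average over the marking. Given that $i$ is marked, an item $e\in S$ with $i\in U_e$ belongs to $S_i$ with probability at least $1-(\Delta-1)q\ge1/2$. So $\E[H'_i\mid i\text{ marked}]\ge H_i/2$, and by Jensen's inequality
\[
\E(H'_i-3)^+\ge q\,(H_i/2-3)^+=\frac{(H_i-6)^+}{4\Delta}.
\]
With \eqref{eq:marked} this yields $\sum_i(H_i-6)^+\le32\Delta k\,8^t$. Finally, $B_i^t(\one_S)\le H_i+1$ because $|S|\le n$.
\end{proof}

We turn to the converse. We allow a slack of 3, which will be needed in \S\ref{sec:exp}.

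\begin{lemma}\label{lem:round}
Given a $(\gamma,\kappa)$-rounding and a point $x\in P$ such that $x/3$ is light, we can efficiently find $S\in\cF$ with $\cost(S)\le(26\gamma+\alpha+14+3\kappa)\,k$.
\end{lemma}
\begin{proof}
Let $z:=x/3$ and $u_i:=\max\{1,\mu_i(z)\}$. By \eqref{eq:top} and \eqref{L2}, $\Top(u)\le2k$.

\emph{Choosing a level for each resource.} Let $t_i$ be the largest $t\in\{\sigma,\dots,T\}$ with $B^t_i(z)\le8$. If there is none, let $t_i:=\sigma$. For every $t$,
\begin{equation}\label{eq:count}
|\{i:t_i=t\}|\le256\,\Delta k\,8^t.
\end{equation}
For $t<T$ this follows from \eqref{L3}, since every such $i$ has $B^{t+1}_i(z)>8$. For $t=T$ it follows from $m\le8^T$.

Put $a_{ie}:=b^{t_i}_{ie}\in[0,1]$. We claim that
\begin{equation}\label{eq:frac}
a_i\cdot x\le12Ru_i.
\end{equation}
If $B^{t_i}_i(z)\le8$, then $a_i\cdot x\le24\le12R$. Otherwise $t_i=\sigma$. For $Y\in[0,1]$, convexity gives $2^{\sigma Y}\le1+(R-1)Y$, and so
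\[
\beta_\sigma(Y)\le\frac{R-1}{\sigma\ln2}\,\E Y\le R\,\E Y.
\]
As $x(E)\le n$, we get $a_i\cdot x\le3R\mu_i(z)+1\le12Ru_i$. This proves \eqref{eq:frac}.

\emph{Rounding.} We form blocks in the manner of Shmoys and Tardos~\cite{ST}. For each $i$, list the items with $i\in U_e$ and $x_e>0$ in nonincreasing order of $a_{ie}$. Scan the list, closing a block whenever its $x$-mass reaches $R$; any remaining items form a last block. Every block has mass at most $R+1$, and all but the last have mass at least $R$. Each item lies in at most $\Delta$ blocks.

Let $S$ be the output of the rounding on these blocks with costs $c$. Then $c(S)\le3\kappa k$ by \eqref{L1}. An item in the first block of resource $i$ has $a_{ie}\le1$. An item in any later block has $a_{ie}\le\frac1R\sum_{f\in A}a_{if}x_f$, where $A$ is the preceding block. Summing over blocks and using \eqref{eq:frac},
\begin{equation}\label{eq:int}
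a_i(S)\le\gamma\Big(1+\frac{a_i\cdot x}{R}\Big)\le13\gamma u_i.
\end{equation}

\emph{Bounding the cost.} Fix this $S$ and let $W_i:=\sum_{e\in S}Y_{ie}$. By independence of the items, $\E\,2^{t_iW_i}\le2^{t_ia_i(S)}$. Markov's inequality and \eqref{eq:int} give $\Pr[W_i>13\gamma u_i+y]\le2^{-t_iy}$ for all $y\ge0$. Let $\theta:=\alpha+13$. Since $t_i\alpha\ge\sigma\alpha=\log\Delta$, integrating over $y\ge\theta$ gives
\[
\E(W_i-13\gamma u_i-\theta)^+\le\frac{2^{-t_i\theta}}{t_i\ln2}\le\frac{2}{\Delta}\,2^{-13t_i}.
\]
By \eqref{eq:count}, the sum of these terms over all $i$ is at most $512k\sum_{t\ge1}2^{-10t}\le k$. Therefore
\[
\E\,\Top(W)\le13\gamma\,\Top(u)+k\theta+k\le(26\gamma+\alpha+14)\,k.
\]
Subadditivity gives $\cost(S)\le\E\,\Top(W)+c(S)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Compute $\Gamma:=\min_{S\in\cF}\sum_{e\in S}\sum_i\E X_{ie}$. Then $k\Gamma/m\le\OPT\le\Gamma$. If $\Gamma=0$, return the minimizer. Otherwise try each $\tau=2^{-j}\cdot3\Gamma/k$ for $j=0,\dots,\lceil\log m\rceil$. For each one, divide all loads by $\tau$ and solve the feasibility problem
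\begin{equation}\tag{LP}\label{LP}
x\in P,\qquad x/3\text{ is light}.
\end{equation}
This takes polynomial time, by the equivalence of optimization and separation for $P$.

Some trial value lies in $[3\OPT/k,\,6\OPT/k]$, and Lemma~\ref{lem:light} shows that \eqref{LP} is feasible for it. So the smallest feasible trial value satisfies $\tau\le6\OPT/k$. Apply Lemma~\ref{lem:round} at this value. In the original units, the resulting set costs at most $6(26\gamma+\alpha+14+3\kappa)\,\OPT$.
\end{proof}

\section{Applications to Problems with Small Footprints}\label{sec:apps}

In this section we prove Theorem~\ref{thm:apps}. We first collect the rounding tools and then treat the problems in turn.

\subsection{General Techniques}

We use two published results.

\begin{lemma}[Kir\'aly, Lau and Singh~\cite{KLS}]\label{lem:kls}
Consider a matroid with costs $c$, and a list of subsets $A$ of its ground set with integer bounds $g(A)$. Suppose that each element lies in at most $\Delta$ subsets, and that a point $y$ of the base polytope has $y(A)\le g(A)$ for all $A$. Then one can find in polynomial time a basis $S$ with $c(S)\le c\cdot y$ and $|S\cap A|\le g(A)+\Delta-1$ for all $A$.
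\end{lemma}

\begin{lemma}[Moser and Tardos~\cite{MT}]\label{lem:mt}
Consider polynomially many events, each testable in polynomial time and determined by some of a set of efficiently samplable independent variables. Suppose that each event has probability at most $p$ and shares variables with at most $D$ others, where $\mathrm{e}\,p(D+1)\le1$. Then an outcome avoiding all the events can be found in expected polynomial time.
\end{lemma}

The next lemma is of the kind proved in~\cite{LRS,HS}. We give a short proof of the form we need.

\begin{lemma}\label{lem:groups}
Let $x$, $c$ and the blocks be as in Definition~\ref{def:round}. Let $G_1,\dots,G_r$ be disjoint sets of items with $x(G_j)\ge1/2$. We can efficiently choose one item from each $G_j$, within the support of $x$, so that the chosen set $S$ has $c(S)\le4\,c\cdot x$ and $|S\cap A|\le40\alpha$ for every block $A$.
\end{lemma}
\begin{proof}
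In each $G_j$, discard the items whose cost is more than twice the $x$-weighted average cost of $G_j$. At least half of the mass remains. Rescale it to 1, obtaining $y\le4x$ with $y(G_j)=1$ and $y=0$ outside the groups. Any choice of one item per group from the support of $y$ costs at most $4\,c\cdot x$.

Next we make the support small. Take $\Delta$ disjoint copies of the support of $y$, and the partition matroid that picks one element from each copy of each group. Give every copy of $e$ the value $y_e$. Replace each block by the set of all copies of its items, with bound $4\Delta(R+1)$. Lemma~\ref{lem:kls} then yields, for each group, a list of $\Delta$ items, possibly with repetitions. Each block contains at most $\Delta(4R+5)\le7R\Delta$ list entries in total.

Now choose a uniformly random entry from each list, independently. For a block $A$, the count $|S\cap A|$ is a sum of independent indicators with mean at most $7R$. Let $\gamma:=40\alpha$. Since $\alpha\ge R^2/\sigma$,
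\[
\frac{\gamma}{7\mathrm{e}R}\ge\frac{2R}{\sigma}\ge2^{\sigma/2}.
\]
The Chernoff bound gives $\Pr[|S\cap A|\ge\gamma]\le(7\mathrm{e}R/\gamma)^\gamma\le2^{-\sigma\gamma/2}=\Delta^{-20}$. This event depends on at most $7R\Delta$ lists, and each list meets at most $\Delta^2$ blocks. So Lemma~\ref{lem:mt} applies with $D=7R\Delta^3\le\Delta^5$.
\end{proof}

\subsection{Configuration Balancing and Vector Scheduling}

\begin{defn}[Configuration balancing~\cite{EGMMZ}]
The items are partitioned into $n$ requests, and the items of a request are its configurations. A feasible set contains exactly one configuration of each request.
\end{defn}

Only one configuration of a request is ever used, so dependence between configurations of the same request would not affect the cost.

\begin{theorem}\label{thm:config}
Configuration balancing has an efficient $O(\alpha)$-approximation.
\end{theorem}
\begin{proof}
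Lemma~\ref{lem:groups}, with the requests as groups, is a $(40\alpha,4)$-rounding. Apply Theorem~\ref{thm:red}.
\end{proof}

In \emph{vector scheduling}, placing a job on a machine adds a random $d$-dimensional vector to that machine, with a distribution that may depend on both. Take the pairs (machine, dimension) as resources. This is configuration balancing with footprints of size $d$, so the ratio is $O(\log d/\log\log d)$.

\subsection{Task Selection}

\begin{defn}[Task selection]
Given an integer $r$, the feasible sets are all sets of exactly $r$ items.
\end{defn}

The problem studied in~\cite{GKNS2} is the case $k=1$ in which each item puts the same load on all resources of its footprint.

\begin{theorem}
Task selection has an efficient $O(\alpha)$-approximation.
\end{theorem}
\begin{proof}
Let $x\in P$, so $x(E)=r$. Each item with $x_e\ge1/2$ forms its own group. Pack the other items greedily into groups of mass in $[1/2,1)$, leaving less than $1/2$ unpacked. Every group has mass at most 1. So there are more than $r-1/2$ groups, and hence at least $r$. Lemma~\ref{lem:groups}, applied to any $r$ of them, is a $(40\alpha,4)$-rounding. Apply Theorem~\ref{thm:red}.
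\end{proof}

\subsection{Matroid Bases and Spanning Trees}

\begin{theorem}
If $\cF$ is the family of bases of a matroid, then there is an efficient $O(\Delta)$-approximation.
\end{theorem}
\begin{proof}
Restrict the matroid to the support of $x$, which contains a basis. Lemma~\ref{lem:kls} with $g\equiv R+1$ is then an $(R+\Delta,1)$-rounding. Apply Theorem~\ref{thm:red}.
\end{proof}

For example, let each edge of a graph put random, possibly correlated, loads on its two endpoints. We obtain a spanning tree whose expected maximum vertex load is within a constant factor of optimal.

\subsection{Routing with a Hop Bound}\label{sec:hop}

\begin{defn}[Stochastic routing]
The resources are the edges of a directed or undirected graph, and edge $i$ has capacity $w_i>0$. There are $n$ requests. Request $j$ has a source, a different sink, and a random demand $D_j$; the demands are independent. We choose one path for each request. Routing $j$ on $p$ is an item $(j,p)$ that puts load $D_j/w_i$ on every edge $i\in p$.
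\end{defn}

\begin{theorem}\label{thm:hop}
If paths are required to have at most $h$ edges, then stochastic routing has an efficient $O(\log h/\log\log h)$-approximation.
\end{theorem}
\begin{proof}
This is configuration balancing with $\Delta=\max(h,16)$, except that there are exponentially many items. The value $\Gamma$ is found by hop-bounded shortest path computations, and the rounding looks only at the support of $x$. So it remains to solve \eqref{LP} with polynomial support.

For $e=(j,p)$ and $i\in p$, the law of $Y_{ie}$ depends only on $i$ and $j$, and we choose $b^t_{ie}$ accordingly. Then $\mu_i$ and $B^t_i$ are linear in the edge flows of the requests. For the costs, let $\zeta_{ij}:=\E(D_j/w_i-1)^+$. In every outcome the $k$ largest loads of $(j,p)$ are on the edges of $p$ with least capacity. So by \eqref{eq:top},
\begin{equation}\label{eq:pathcost}
c_{(j,p)}=\min_{\theta\in\Theta_j}\Big[k\theta+\sum_{i\in p}(\zeta_{ij}-\theta)^+\Big],\qquad\Theta_j:=\{0\}\cup\{\zeta_{ij}:i\in[m]\}.
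\end{equation}

For each $j$ and each $\theta\in\Theta_j$, take a copy of the layered acyclic graph whose paths are the source--sink walks with at most $h$ edges. Request $j$ sends one unit of flow in total through its copies. A walk in copy $\theta$ is charged the bracket in \eqref{eq:pathcost}, which is linear in the flow. Writing \eqref{L1}--\eqref{L3} for one third of these flows gives an LP of polynomial size.

Every solution of \eqref{LP} gives a solution of this LP, by placing each path in its best copy. Conversely, given a solution of this LP, decompose it into polynomially many walks and erase their cycles. No left-hand side increases, so we obtain a solution of \eqref{LP}.
\end{proof}

\section{Routing on Expanders with No Hop Bound}\label{sec:exp}

In this section we prove Theorem~\ref{thm:exp}. The graph is connected and undirected, and has $m$ edges of capacity 1.

\begin{defn}[Flow number~\cite{KS}, rounded up]
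The flow number $F$ is the least integer for which there is a flow that sends $\deg(u)\deg(v)/(2m)$ units from $u$ to $v$ for every ordered pair of vertices, uses only paths of at most $F$ edges, and puts at most $F$ units on each edge.
\end{defn}

The flow number can be computed by linear programming on layered graphs. Fix a flow that attains it. For a vertex $u$, define a random path $Q_u$ as follows: choose $v$ with probability $\deg(v)/(2m)$, then choose a $u$--$v$ path in proportion to its flow. The law of the endpoint $v$ does not depend on $u$. Moreover,
\begin{equation}\label{eq:Q}
|Q_u|\le F,\qquad\sum_u\deg(u)\Pr[i\in Q_u]\le F\quad\text{for every edge }i.
\end{equation}

Set $\Delta:=\max(4F,16)$. As all capacities are equal, we may choose the numbers $b^t_{ie}$, for $i\in U_e$, to depend only on $t$ and on the request of $e$.

\begin{lemma}\label{lem:short}
If some routing, on paths of any length, costs at most $k/3$, then \eqref{LP} is feasible for routing on paths of at most $4F$ edges.
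\end{lemma}
\begin{proof}
Let $p_j$ be the path of request $j$. Its \emph{stub} $p_j^\circ$ is the set of its first $F$ and last $F$ edges, or all of $p_j$ if $|p_j|\le2F$. Regard the stub as an item that puts load $D_j$ on each of its edges. The $n$ stubs have footprints of size at most $\Delta$ and together cost at most $k/3$. By Lemma~\ref{lem:light}, their costs $c^\circ_j$ and their load vectors $\mu^\circ$ and $B^{t,\circ}$ satisfy \eqref{L1}--\eqref{L3}.

We define a random short path $p'_j$. If $|p_j|\le2F$, let $p'_j=p_j$. Otherwise choose one of the first $F$ edges of $p_j$ uniformly, and let $u$ be its endpoint that comes first on $p_j$. Choose one of the last $F$ edges uniformly, and let $u'$ be its endpoint that comes last. Draw $Q_u$ and $Q_{u'}$ with a common endpoint $v$. Follow $p_j$ to $u$, then $Q_u$, then $Q_{u'}$ backwards, then $p_j$ from $u'$. Erasing cycles gives a path $p'_j$ of at most $4F$ edges. Let $x_{(j,p)}:=\Pr[p'_j=p]$. We show that $z:=x/3$ is light.

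For edges $i$ and $f$, put $M_{if}:=\frac1F\sum_{u\in f}\Pr[i\in Q_u]$, where $u$ ranges over the two endpoints of $f$. By construction,
\[
\Pr[i\in p'_j]\le\one[i\in p_j^\circ]+\sum_{f\in p^\circ_j}M_{if}.
\]
With $K:=(I+M)/3$, this gives $\mu(z)\le K\mu^\circ$ and $B^t(z)\le KB^{t,\circ}$ in every coordinate. By \eqref{eq:Q}, the row sums of $M$ are at most 1 and its column sums are at most 2. So all row and column sums of $K$ are at most 1. For any vector $y\ge0$ and any $\theta\ge0$, it follows that
\[
\sum_i\big((Ky)_i-\theta\big)^+\le\sum_i\sum_fK_{if}(y_f-\theta)^+\le\sum_f(y_f-\theta)^+.
\]
Hence $z$ inherits \eqref{L2} and \eqref{L3} from the stubs.

Finally, an item that puts load $D_j$ on $s$ edges has $c$-value $\min(k,s)\,\E(D_j-1)^+$. Since $|p'_j|\le2|p^\circ_j|$, we have $c\cdot x\le2\sum_jc^\circ_j\le2k$. So $z$ satisfies \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
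Let $\OPT$ and $\Gamma$ refer to routings with no hop bound. Search over $\tau$ as in the proof of Theorem~\ref{thm:red}, but solve \eqref{LP} over paths of at most $4F$ edges, as in \S\ref{sec:hop}. By Lemma~\ref{lem:short}, it is feasible whenever $\tau\ge3\OPT/k$. So the smallest feasible trial value is at most $6\OPT/k$. Lemmas~\ref{lem:round} and~\ref{lem:groups} now give a routing of cost $O(\alpha)\,\OPT$, and $\alpha=O(\log F/\log\log F)$.
\end{proof}

\appendix
\section{Deferred Proofs of \S\ref{sec:red}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Let $V:=\sum_jV_j$ and $Z_j:=(V_j-1)^+$. Let $G_j$ be the event that the supports of $Z_1,\dots,Z_{j-1}$ together contain fewer than $k$ coordinates. This event is independent of $Z_j$. If it fails then $\Top(V)\ge k$, so $\Pr[G_j]\ge2/3$ by Markov's inequality.

In any outcome, the indices $j$ for which $G_j$ holds form an initial segment $1,\dots,s$. The vectors $Z_1,\dots,Z_{s-1}$ are supported on a common set of fewer than $k$ coordinates, so $\sum_{j<s}\Top(Z_j)\le\Top(V)$. Also $\Top(Z_s)\le\Top(V)$. Therefore
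\[
\frac23\sum_j\E\,\Top(Z_j)\le\E\sum_j\one_{G_j}\Top(Z_j)\le2\,\E\,\Top(V)\le\frac{2k}3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eff}]
Let $\ell:=2^t\ge2$, $\delta:=1/(2\ell^3)$ and $H:=\sum_j\beta_t(Y_j)$. By independence, $\E\,\ell^W=\ell^H$.

We first show that $\E(W-1)^+\le\delta$ implies $H\le3$, using the stopping argument of Hoffmann-J\o rgensen~\cite{HJ}. The hypothesis gives $\Pr[W>2]\le\delta$. Reveal the variables in order, and close a segment whenever its sum exceeds 2. Let $N$ be the number of closed segments. A closed segment has sum at most 3 and the remainder has sum at most 2, so $W\le3N+2$. When a segment closes, the unrevealed variables are independent of the past, and their sum exceeds 2 with probability at most $\delta$. Hence $\Pr[N\ge s]\le\delta^s$, and
\[
\E\,\ell^W\le\ell^2\sum_{s\ge0}(\ell^3\delta)^s=2\ell^2\le\ell^3.
\]
So $H\le3$.

In general, every $\beta_t(Y_j)$ is at most 1. We can therefore greedily form $g\ge(H-3)^+/4$ disjoint groups of variables, each of total effective size in $(3,4]$. Let $W_1,\dots,W_g$ be the sums of the groups. By the first part, $\E(W_s-1)^+>\delta$ for each $s$. Since $(W-1)^+\ge\sum_s(W_s-1)^+$,
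\[
\E(W-1)^+\ge g\delta\ge\frac{(H-3)^+}{8\ell^3}=\frac{(H-3)^+}{8^{t+1}}.\qedhere
\]
\end{proof}

\end{document}
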